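\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{On the Exact Scope of the Hamilton-Jacobi-Bellman Equation in Economic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-sector capital accumulation model with concave utility and concave technology, assuming no differentiability, no Inada condition and no bound on growth. We give conditions on the primitives that are necessary and sufficient for the value function to be the only increasing concave solution to the Hamilton-Jacobi-Bellman (HJB) equation, both with and without a growth condition on the solution. Under the growth condition, we also list all solutions when uniqueness fails. This sharpens a theorem of Hosoya to an equivalence, and we confirm his two conjectures on optimal paths. With several capital goods, we show that his condition, imposed sector by sector, does not give uniqueness, whereas the Inada condition does.
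\end{abstract}

\section{Introduction}
Continuous-time macroeconomic models, beginning with the Ramsey-Cass-Koopmans (RCK) model, are often analyzed by solving the HJB equation and taking the result to be the value function. No boundary condition is usually imposed, because the model does not suggest one. The classical uniqueness theory for state-constrained problems (Soner \cite{SO}, Capuzzo-Dolcetta and Lions \cite{CDL}) does not justify this practice. It requires an inequality on the boundary, and it is designed for data that are bounded there.

Hosoya \cite{H1} showed that the practice can fail even in the RCK model, and then proved a positive result. Under seven assumptions, the value function $\bar V$ is the unique classical solution in the class $\mathscr V$ of increasing concave functions that satisfy a growth condition. The assumptions include smoothness, Inada conditions on utility, a bound on utility by a CRRA function, and a marginal product of capital that somewhere exceeds the discount rate. In \cite{H2} he related the HJB equation of the RCK model to the existence of optimal paths. In \cite{H3} he extended the uniqueness theorem to non-smooth technologies and viscosity solutions, keeping the assumptions on utility. All of these uniqueness results give sufficient conditions.

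Our aim is to determine exactly when the HJB equation characterizes the value function. We assume little more than continuity, concavity and monotonicity, and introduce three conditions (C1)--(C3) on the primitives. Condition (C1) decides whether a finite value function solves the equation, and (C2) decides whether $\bar V\in\mathscr V$ (Theorem \ref{T1}). If either fails, $\mathscr V$ contains no solution. If both hold, the solutions in $\mathscr V$ other than $\bar V$ correspond one-to-one to an explicit set $P$ of shadow prices, and (C3) says that $P$ is empty (Theorem \ref{T2}). Thus
\[
\bar V\text{ is the unique solution in }\mathscr V\iff\text{(C1), (C2) and (C3) hold.}
\]
We obtain a similar equivalence with no growth condition on the solution (Theorem \ref{T3}).

These results answer several questions raised in \cite{H1}. They cover CES utility functions. They also show that the feedback rule gives an optimal path without the side conditions in Corollary 1 of \cite{H1}, and that this path is the only optimal one (Corollary \ref{Cor2}). Another question in \cite{H1} concerns several capital goods. Here we find that the obvious analogue of the one-sector theorem is false (Fact \ref{F2}). We prove uniqueness under a condition that extends (C3) and follows from the Inada condition on capital (Theorem \ref{T4}).

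Section 2 gives two examples of non-uniqueness. Section 3 defines the model and the three conditions. Section 4 contains the results and their proofs. Section 5 treats examples and related work, and Section 6 concludes.

\section{Motivation}
The first example is a variant of the Clairaut equation in Fact 2 of \cite{H1}. In this variant the extra solutions satisfy the growth condition of Subsection 3.4.

\begin{fact}\label{F1}
Let $\rho=1$, $u(c)=2\sqrt c$ and $\dot k=k-c$. The HJB equation has a continuum of increasing concave classical solutions of order $\sqrt k$ at infinity.
\end{fact}

\begin{proof}
The equation is $V=kV'+1/V'$. It is solved by $2\sqrt k$ and by each tangent line of this function. Hence, for every $p>0$, it is solved by the function equal to $pk+1/p$ for $k\le p^{-2}$ and to $2\sqrt k$ for $k\ge p^{-2}$.
\end{proof}

In \cite{H1}, this model is excluded by requiring a marginal product above $\rho$. The next example consists of two independent sectors, each of which satisfies every assumption of \cite{H1}.

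\begin{fact}\label{F2}
Let $\rho=1$, $u(c)=\log c_1+\log c_2$, $\dot k_1=2k_1-c_1$ and $\dot k_2=4k_2-c_2$. The HJB equation has a continuum of increasing concave classical solutions that are bounded above by $2\log(1+k_1+k_2)$ plus a constant.
\end{fact}

\begin{proof}
With $p=\nabla V(k)$, the equation is $V(k)=2p_1k_1+4p_2k_2-2-\log(p_1p_2)$. For $\lambda\ge0$, put
\[
V_\lambda(k)=\min_{p_1,p_2>0}\{p\cdot k+2-\log(p_1p_2)+\lambda p_1^2/p_2\}.
\]
The minimand is strictly convex and has a unique minimizer $p$. So $V_\lambda$ is concave, increasing and continuously differentiable, with $\nabla V_\lambda(k)=p$. Let $w=\lambda p_1^2/p_2$. The first-order conditions read $p_1k_1=1-2w$ and $p_2k_2=1+w$, and both sides of the equation equal $4-\log(p_1p_2)$. The choice $p_1=p_2=(1+k_1+k_2)^{-1}$ gives the upper bound, and $V_\lambda$ is strictly increasing in $\lambda$.
\end{proof}

\head{Where do the extra solutions come from?}
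In both examples, an extra solution prescribes consumption that stays away from zero while a capital stock runs out. The equation does not forbid this, since it is imposed only at positive stocks. We shall determine when concavity of the solution forbids it.

\section{Model and Definitions}
\subsection{Model}
We write $\R^n_+$ and $\R^n_{++}$ for the closed and open positive orthants, and $x\gg0$ for $x\in\R^n_{++}$. ``Increasing'' and ``decreasing'' are meant strictly. For a concave function $V$, $\partial V(k)$ is the set of $p$ such that $V(y)\le V(k)+p\cdot(y-k)$ for all $y$. Limits from the right are written $V(0+)$, $V'(0+)$, and so on.

The problem is that of \cite{H1}:
\begin{equation}\label{MODEL}
\begin{aligned}
\max\quad&J=\int_0^\infty e^{-\rho t}u(c(t),k(t))dt\\
\text{subject to}\quad&c(\cdot)\in W,\ k(\cdot)\ge0\text{ is locally absolutely continuous},\\
&\dot k(t)=F(k(t),c(t))\text{ a.e.},\ k(0)=\bar k>0.
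\end{aligned}
\end{equation}
The following assumptions are in force whenever there is one capital good.

\head{Assumption 1.} $\rho>0$. The set $W$ consists either of all locally integrable functions $\R_+\to\R_+$, or of all measurable and locally bounded ones.

\head{Assumption 2.} $u:\R^2_+\to\R\cup\{-\infty\}$ is continuous, concave and nondecreasing. On $\R^2_{++}$ it is increasing in $c$, and hence finite.

\head{Assumption 3.} $F:\R^2_+\to\R$ is continuous, concave and decreasing in $c$. Also, $F(0,0)=0$ and $F(k,0)>0$ for some $k$.

\medskip
We call the seven assumptions of \cite{H1} H1--H7. Assumptions 1--3 are weaker than H1--H3. H4 requires, among other things, that $\partial u/\partial c$ decrease from $+\infty$ to $0$. H5 makes $F$ continuously differentiable in $c$, and H6 is the CRRA bound. H7 requires further smoothness, and that at some $k>0$ the right derivative of $F$ in $k$ exceed $\rho$ uniformly in $c$.

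Throughout, let
\[
f(k)=F(k,0),\qquad\gamma=\lim_{k\to\infty}f(k)/k\in[-\infty,\infty).
\]
By concavity, $f(k)>0$ for all small $k>0$.

\subsection{Admissibility and the Value Function}
A pair $(k(\cdot),c(\cdot))$ satisfying the constraints of (\ref{MODEL}) is \textbf{feasible}. It is \textbf{admissible} if, in addition, $J$ is defined as a Lebesgue integral in $[-\infty,\infty]$. The \textbf{value function} $\bar V(\bar k)$ is the supremum of $J$ over admissible pairs. An admissible pair is \textbf{optimal} if $J=\bar V(\bar k)\in\R$.

A supporting plane of $F$ at $(1,1)$ gives constants $A,B$ and $\delta>0$ with
\begin{equation}\label{AFF}
F(k,c)\le A+Bk-\delta c.
\end{equation}
Hence, for $v\le f(k)$, there is a unique $c=\Gamma(k,v)$ with $F(k,c)=v$. The function $\Gamma$ is continuous and concave. Put $L(k,v)=u(\Gamma(k,v),k)$ for $v\le f(k)$, and $L(k,v)=-\infty$ otherwise. Then $L$ is concave.

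We use two constructions. First, given feasible pairs $(k_i,c_i)$, $i=0,1$, and $\theta\in(0,1)$, their \textbf{mixture} is
\[
k=(1-\theta)k_0+\theta k_1,\qquad c=\Gamma\big(k,(1-\theta)F(k_0,c_0)+\theta F(k_1,c_1)\big).
\]
By (\ref{AFF}), $c\in W$, so the mixture is feasible. By concavity, $c\ge(1-\theta)c_0+\theta c_1$ and $u(c,k)\ge(1-\theta)u(c_0,k_0)+\theta u(c_1,k_1)$.

Second, from every $\bar k>0$ there is a \textbf{safe pair}, meaning a feasible pair with values in a compact subset of $\R^2_{++}$. To obtain one, choose $\hat k<\bar k$ with $f(\hat k)>0$, run capital down to $\hat k$ at a large constant speed, and stay there. In particular, $\bar V>-\infty$.

\subsection{The HJB Equation}
The HJB equation is $H(k,V'(k))=\rho V(k)$, where
\[
H(k,p)=\sup_{c\ge0}\{F(k,c)p+u(c,k)\}=\sup_v\{L(k,v)+pv\}.
\]
The first expression shows that $H$ is lower semicontinuous and convex in $p$, and that
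\begin{equation}\label{MON}
H(k,q)\le H(k,p)+(q-p)f(k)\qquad(q\ge p).
\end{equation}
The second shows that $H$ is concave in $k$.

By a \textbf{solution} we mean a concave function $V:\R_{++}\to\R$ such that
\begin{equation}\label{HJB}
H(k,p)=\rho V(k)\quad\text{for all }k>0,\ p\in\partial V(k).
\end{equation}
A solution is \textbf{classical} if it is continuously differentiable. A concave $V$ satisfying (\ref{HJB}) with ``$\le$'' is an \textbf{upper function}, and $\mathscr U$ is the set of upper functions. Since $H$ is lower semicontinuous and convex in $p$, it is enough to check this inequality on a dense set of points of differentiability.

Our solutions are exactly the concave viscosity solutions in the convention of \cite{H2,H3}. That convention requires $H(k,\varphi'(k))\ge\rho V(k)$ when a $C^1$ function $\varphi$ touches $V$ from above at $k$, and the reverse inequality when it touches from below. For concave $V$, the slopes of the former functions fill $\partial V(k)$, and the latter exist exactly where $V$ is differentiable.

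\subsection{Pure Accumulation Path}
Let $k^+(t,\bar k)$ solve $\dot k=f(k)$, $k(0)=\bar k$. Since $f$ is locally Lipschitz on $\R_{++}$, positive near $0$ and below an affine function, this path is unique, exists for all $t\ge0$, and stays away from $0$. As in \cite{H1}, $\mathscr V$ is the set of increasing concave functions $V:\R_{++}\to\R$ that satisfy the \textbf{growth condition}
\[
\lim_{t\to\infty}e^{-\rho t}V(k^+(t,\bar k))=0\quad\text{for all }\bar k>0.
\]
If $\gamma\ge\rho$, define
\[
\psi(k)=\exp\Big(\rho\int_1^k\frac{dy}{f(y)}\Big).
\]
Then $f\psi'=\rho\psi$, and $\psi$ is increasing and unbounded. It is concave, because $(\log\psi')'=(\rho-f')/f\le0$ a.e.

\subsection{Three Conditions}
Put
\[
G(k,p)=H(k,p)-\rho pk,\qquad D=\{p\mid H(1,p)<\infty\},\qquad p_0=\inf D,
\]
and $h(p)=H(0+,p)$ for $p\in D$.

\head{(C1)} $G(\cdot,p_0)$ is nondecreasing on $\R_{++}$. The constant $+\infty$ is allowed.

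\head{(C2)} Either $\gamma<\rho$, or else $\gamma\ge\rho$, $p_0=0$, and for every $\lambda>0$,
\begin{equation}\label{TEST}
\lim_{y\to\infty}\ \sup_{z\ge y}\int_y^z\Phi_\lambda(k)dk=0,\quad\text{where }\ \Phi_\lambda(k)=\frac{H(k,\lambda\psi'(k))-\lambda\rho\psi(k)}{\psi(k)f(k)}.
\end{equation}

\head{(C3)} The following set is empty:
\[
P=\{p\in D\mid p>0,\ G(\cdot,p)\text{ is nonincreasing on }\R_{++},\ h(p)>u(0,0)\}.
\]

Condition (C1) is automatic if $p_0=0$, since $u$ is nondecreasing. When the negative part of $\Phi_\lambda$ is integrable at infinity, as in the RCK model, (\ref{TEST}) just says that $\int_1^\infty\Phi_\lambda<\infty$.

\section{Results}
\subsection{Lemmas and Their Proofs}

\begin{lem}\label{L1}
\begin{enumerate}[i)]
\item $0\le p_0<\infty$ and $(p_0,\infty)\subset D$. For every $k>0$, $H(k,p)$ is finite if and only if $p\in D$.
\item As an extended real-valued function, $H$ is continuous on $\R_{++}\times[p_0,\infty)$ and on $\R_+\times(p_0,\infty)$. On the latter set the supremum defining $H$ is attained.
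\item $h$ is nonincreasing, $h<\infty$, and $h(p)\to u(0,0)$ as $p\to\infty$. If $h(p)>u(0,0)$ and $q>p$, then $h(q)<h(p)$.
\item If $\gamma\ge\rho$, then $G(\cdot,p)$ is nondecreasing for every $p\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
i) A concave function $\R_{++}\to(-\infty,\infty]$ is finite everywhere or nowhere. By (\ref{AFF}), $D$ contains no negative number. It contains all large numbers, by (\ref{AFF}) and because $u$ has an affine majorant. By (\ref{MON}) it is an interval.

ii) Only upper semicontinuity needs proof. On the first set it follows from (\ref{MON}) and the continuity of $H(\cdot,p_0)$ at points with $p=p_0$. For $p>p_0$, fix $p'\in(p_0,p)$. Then
\[
u(c,k)+pF(k,c)\le H(k,p')+(p-p')(A+Bk-\delta c),
\]
and $H(\cdot,p')$ has an affine majorant on $\R_+$. So the left-hand side tends to $-\infty$ as $c\to\infty$, locally uniformly in $(k,p)$. This gives attainment and upper semicontinuity.

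iii) By concavity of $H(\cdot,p)$, $h(p)$ exists and is less than $\infty$. Letting $k\to0$ in (\ref{MON}) shows that $h$ is nonincreasing. Clearly $h\ge u(0,0)$, so we may suppose $\lim_{p\to\infty}h(p)>-\infty$. For $p>p'>p_0$, let $c_p$ attain $h(p)=H(0,p)$. Then $h(p)\le h(p')+(p-p')F(0,c_p)$. Hence $c_p\to0$, and $h(p)\le u(c_p,0)\to u(0,0)$. The last claim follows because $h$ is convex.

iv) For $s>0$, concavity gives
\[
F((1-t)k+s,(1-t)c)\ge(1-t)F(k,c)+tf(s/t).
\]
As $t\downarrow0$ we obtain $F(k+s,c)\ge F(k,c)+\gamma s$. So $G(\cdot,p)$ is a supremum of nondecreasing functions.
\end{proof}

By i), every slope of an upper function $U$ is at least $p_0$. Thus $U$ is nondecreasing. Taking $c=0$ at small $k$, where $f(k)>0$, we get
\begin{equation}\label{LOW}
\rho U(0+)\ge u(0,0).
\end{equation}

\begin{lem}\label{L2}
There is a positive, increasing and unbounded $\Psi\in C^1(\R_+)$ with $f\Psi'\le\rho\Psi$, such that an increasing concave $V$ belongs to $\mathscr V$ if and only if $V=o(\Psi)$ at infinity. If $\gamma<\rho$, every increasing concave $V$ has this property. If $\gamma\ge\rho$, it is equivalent to $V=o(\psi)$.
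\end{lem}

\begin{proof}
If $\gamma<\rho$, choose $\kappa\in(0,\rho)$ and $m>0$ with $f(k)\le\kappa(k+m)$, and let $\Psi(k)=(k+m)^{\rho/\kappa}$. Every increasing concave $V$ is $O(k)$ at infinity, and $k^+(t,\bar k)=O(e^{\kappa t})$. So both properties hold.

If $\gamma\ge\rho$, let $\Psi(k)=\psi(k+1)$. Since $f$ is increasing, $f\Psi'\le\rho\Psi$. The identity $\psi(k^+(t,\bar k))=e^{\rho t}\psi(\bar k)$ shows that the growth condition means $V=o(\psi)$. Finally, $\psi\le\Psi\le2\psi$ on $[1,\infty)$.
\end{proof}

\subsection{Basic Propositions}

\begin{prop}\label{P1}
\begin{enumerate}[i)]
\item Let $U:\R_{++}\to\R$ be locally Lipschitz with $H(k,U'(k))\le\rho U(k)$ a.e. Then $\bar V\le U$. Moreover, every feasible pair with $k>0$ on $[0,T]$ satisfies
\begin{equation}\label{VER}
\int_0^Te^{-\rho t}u(c(t),k(t))dt+e^{-\rho T}U(k(T))\le U(k(0)).
\end{equation}
\item Either $\bar V\equiv+\infty$, or $\bar V$ is the least element of $\mathscr U$.
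\item If $\bar V$ is finite, every feasible pair is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
i) Fix $t$ at which $k(\cdot)$ and $U(k(\cdot))$ are differentiable and the state equation holds. Write $k,c,v$ for $k(t),c(t),\dot k(t)$. We claim that
\[
\frac d{dt}U(k(t))\le\rho U(k)-u(c,k).
\]
We may suppose $u(c,k)>-\infty$. For a.e. $y$ we have $u(c,y)+F(y,c)U'(y)\le\rho U(y)$. Since $U'$ is locally bounded, $vU'(y)\le\rho U(k)-u(c,k)+o(1)$ as $y\to k$ outside a null set. The left-hand side of the claim equals $\lim_{s\downarrow0}[U(k+sv)-U(k)]/s$. So the claim is immediate if $v=0$, and otherwise follows by averaging over $y$ between $k$ and $k+sv$. Integration gives (\ref{VER}).

Take an admissible pair from $\bar k$ with value $J>-\infty$. Mix it with a safe pair from $\bar k$ of value $\hat J$, giving the latter weight $\eps$. The capital of the mixture stays above some $m>0$, and $U$ is nondecreasing by Lemma \ref{L1} i). So $U(k(T))\ge U(m)$ in (\ref{VER}), and $T\to\infty$ gives $(1-\eps)J+\eps\hat J\le U(\bar k)$. Now let $\eps\to0$.

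ii) Mixing shows that $\bar V$ is concave, so it is finite everywhere or nowhere. Suppose that it is finite and differentiable at $k$, and let $v<f(k)$. For small $T$,
\[
\bar V(k)\ge\int_0^Te^{-\rho t}L(k+tv,v)dt+e^{-\rho T}\bar V(k+Tv).
\]
Differentiating at $T=0$ gives $L(k,v)+\bar V'(k)v\le\rho\bar V(k)$, and this extends to $v=f(k)$ by continuity. Hence $\bar V\in\mathscr U$. It is the least element by i).

iii) Mix a feasible pair $(k,c)$ with a safe pair $(\hat k,\hat c)$ in equal weights. The utility flow $\tilde u(t)$ of the mixture is at least $u(\hat c/2,\hat k/2)$, so it is bounded below. The mixture is therefore admissible, and $e^{-\rho t}\tilde u(t)$ is integrable because $\bar V$ is finite. Since $u(c,k)\le2\tilde u-u(\hat c,\hat k)$, the positive part of $e^{-\rho t}u(c,k)$ is integrable.
\end{proof}

We construct solutions by Perron's method (Ishii \cite{IS}), using affine cuts so as to stay among concave functions. Suppose that $\bar V$ is finite. For $x\ge0$ and $b\in[-\infty,\infty)$, let
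\[
V^{x,b}=\inf\{U\in\mathscr U\mid U(x+)\ge b\},
\]
where the infimum is pointwise. Note that $V^{x,-\infty}=\bar V$ for every $x$.

\begin{prop}\label{P2}
Suppose that the above family is nonempty, and let $V=V^{x,b}$. Then $V\in\mathscr U$ and $V(x+)\ge b$. Moreover, if $y\ne x$, then $H(y+,p)\ge\rho V(y+)$ in each of the following cases:
\begin{enumerate}[a)]
\item $y=0$ and $V'(0+)\le p<\infty$;
\item $y>0$ is an endpoint of the nonempty interval $I_p=\{k>0\mid p\in\partial V(k)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $V$ is concave and at least $\bar V$. Upper functions are nondecreasing, so $V(x+)\ge b$. Let $V$ be differentiable at $k$. Choose $U_j$ in the family with $U_j(k)\to V(k)$, and $q_j\in\partial U_j(k)$. The inequalities $V(z)\le U_j(k)+q_j(z-k)$, $z>0$, force $q_j\to V'(k)$. Lower semicontinuity of $H$ gives $V\in\mathscr U$.

Suppose that $H(y+,p)<\rho V(y+)$. Let $s=1$ if $y=0$ or $y$ is the left endpoint of $I_p$. Otherwise let $s=-1$; in this case $V$ has slopes below $p$, so $p>p_0$. Define
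\[
\ell(k)=V(y+)-\eps^2+(p+s\eps)(k-y),\qquad N_\eps=\{k>0\mid\ell(k)\le V(k)\}.
\]
The set $N_\eps$ is an interval containing all positive $k$ near $y$. Since $V(k)\le V(y+)+p(k-y)$, every $k\in N_\eps$ satisfies $s(k-y)\le\eps$. For a fixed $k>0$ with $s(k-y)<0$, that bound on $V(k)$ is strict, so $k\notin N_\eps$ for small $\eps$. Thus $N_\eps$ shrinks to $y$.

By Lemma \ref{L1} ii), or by (\ref{MON}) if $y=0$, we have $H(k,p+s\eps)<\rho\ell(k)$ on $N_\eps$ for small $\eps$. As $V-\ell$ has at most two zeros, $\min\{V,\ell\}\in\mathscr U$. For small $\eps$ this function equals $V$ near $x$, and it is less than $V$ near $y$. This contradicts the definition of $V$.
\end{proof}

For $\bar V$, the conclusion holds at every $y$, since $x$ is arbitrary. Letting $p\to\infty$ in case a), we obtain
\begin{equation}\label{NAT}
\bar V'(0+)=\infty\quad\text{or}\quad\rho\bar V(0+)\le u(0,0).
\end{equation}
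If $p\in P$, then $G(\cdot,p)\le h(p)$, so $k\mapsto h(p)/\rho+pk$ is an upper function. We may therefore define
\[
V_p=V^{0,h(p)/\rho}.
\]
Since $h(p)/\rho\le V_p(k)\le h(p)/\rho+pk$,
\begin{equation}\label{VP}
\rho V_p(0+)=h(p),\qquad V_p'(0+)\le p.
\end{equation}

\subsection{The Necessity of the HJB Equation}

\begin{prop}\label{P3}
Suppose that $\bar V$ is finite. Then $\bar V$ and all $V_p$, $p\in P$, are increasing. Under (C1), they are solutions.
\end{prop}

\begin{proof}
Let $V$ be one of these functions.

\head{Step 1.} \emph{$V$ is increasing.}
Let $\bar u=\sup u$. If $V$ is not increasing, it is constant on some $[k_1,\infty)$, and $\rho V(k_1)\ge\sup_{k>k_1}H(k,0)=\bar u$. So $\bar u<\infty$. Fix $K>k_1$. On the set where $k\le K$ and $-\rho K\le v\le f(k)$, both $v$ and $\Gamma$ are bounded, so the supremum of $L$ there is less than $\bar u$. For $v\le-\rho K$, we have $L+\eps v\le\bar u-\eps\rho K$. Hence, for small $\eps>0$,
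\[
H(k,\eps)\le\bar u-\eps\rho K\qquad(0<k\le K).
\]
It follows that $U(k)=\bar u/\rho-\eps\max\{K-k,0\}$ is an upper function with $\rho U(0+)\ge h(\eps)$. If $V=V_p$, take $\eps\le p$, so that $h(\eps)\ge h(p)$. In all cases $V\le U$. Then $\rho V(k_1)<\bar u$, a contradiction.

\head{Step 2.} \emph{Under (C1), $V$ is a solution.}
Fix $q$ with $I_q\ne\emptyset$. On $I_q$, the function $\chi(k)=H(k,q)-\rho V(k)$ is nonpositive and differs from the concave function $G(\cdot,q)$ by a constant. By Proposition \ref{P2}, $\chi$ vanishes at every positive finite endpoint of $I_q$. If $0$ is an endpoint, then $q=V'(0+)$ and $\chi(0+)=0$. For $\bar V$ this is Proposition \ref{P2} a). For $V_p$ it follows from (\ref{VP}), which gives $h(q)\ge h(p)$. Therefore $\chi\equiv0$ if $I_q$ is bounded or $G(\cdot,q)$ is nondecreasing.

Suppose that neither holds. Then $q>p_0$ by (C1). Fix $q'\in(p_0,q)$. By concavity there are $K\in I_q$ and $\eta,M>0$ such that
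\[
\chi(k)\le-\eta k,\qquad H(k,q')-\rho V(k)\le Mk\qquad(k\ge K).
\]
Let $q_\theta=(1-\theta)q+\theta q'$ and $\ell(k)=V(K)+q_\theta(k-K)$. For small $\theta>0$ and all $k\ge K$, convexity in $p$ gives
\[
H(k,q_\theta)-\rho\ell(k)\le[-(1-\theta)\eta+\theta M+\rho\theta(q-q')]k\le0.
\]
Replacing $V$ by $\ell$ on $[K,\infty)$ produces a smaller upper function with the same limit at $0$. This contradicts the minimality of $V$.
\end{proof}

\begin{thm}\label{T1}
\begin{enumerate}[i)]
\item If (C1) holds and $\bar V$ is finite, then $\bar V$ is a solution. If (C1) fails, the HJB equation has no concave solution.
\item $\bar V\in\mathscr V$ if and only if (C2) holds.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim of i) is in Proposition \ref{P3}. The rest takes four steps.

\head{Step 1.} \emph{If (C1) fails, there is no solution.}
In this case $G(k,p_0)\le-\eta k$ for some $\eta>0$ and all large $k$. By Lemma \ref{L1} iv), $\gamma<\rho$, so $f(k)\le\rho k$ for large $k$. Let $V$ be a solution and $q(k)\in\partial V(k)$. By (\ref{MON}), for large $k$,
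\[
\rho V(k)\le H(k,p_0)+(q(k)-p_0)\rho k\le-\eta k+\rho q(k)k.
\]
This is impossible, because $V(k)/k$ and $q(k)$ have the same finite limit.

\head{Step 2.} \emph{If $\gamma<\rho$, then $\bar V\in\mathscr V$.}
Fix $p'>p_0$. With $\kappa,m$ as in Lemma \ref{L2}, $H(k,p)\le H(k,p')+(p-p')\kappa(k+m)$ for $p\ge p'$. Since $H(\cdot,p')$ has an affine majorant and $\kappa<\rho$, the function $pk+M$ is an upper function for suitable large $p$ and $M$. So $\bar V$ is finite, and Proposition \ref{P3} and Lemma \ref{L2} apply.

\head{Step 3.} \emph{If $\gamma\ge\rho$ and $\bar V\in\mathscr V$, then (C2) holds.}
We have $\bar V=o(\psi)$ and $\psi=O(k)$, so $p_0=0$. For $k>1$, $\psi'(k)\ge\rho\psi(k)/(f(1)k)$, and every slope of $\bar V$ at $k$ is at most $(\bar V(k)-\bar V(1))/(k-1)$. Given $\lambda>0$, it follows that $\bar V'\le\lambda\psi'$ for a.e. large $k$. By (\ref{MON}), $H(k,\lambda\psi')\le\rho\bar V+(\lambda\psi'-\bar V')f$ at such points. This says that $\Phi_\lambda\le-(\bar V/\psi)'$. Integration gives (\ref{TEST}).

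\head{Step 4.} \emph{If $\gamma\ge\rho$ and (C2) holds, then $\bar V\in\mathscr V$.}
Fix $\lambda>0$. The function $\Phi=\Phi_\lambda$ is finite and continuous. Put
\[
r(k)=\psi(k)f(k)\Phi(k)=H(k,\lambda\psi'(k))-\lambda\psi'(k)f(k).
\]
For $1\le k\le y\le3k/2$, we have $\psi'(y)\le\psi'(k)$, $f(y)\le\frac32f(k)$ and $\psi(y)\le\frac32\psi(k)$. By (\ref{MON}) and Lemma \ref{L1} iv),
\[
r(y)\ge H(y,\lambda\psi'(k))-\lambda\psi'(k)f(y)\ge r(k)-\tfrac12\lambda\rho\psi(k).
\]
If $r(k)>\lambda\rho\psi(k)$, this gives $\int_k^{3k/2}\Phi\ge\lambda\rho/(9f(1))$. By (\ref{TEST}), there is therefore $K$ such that, on $[K,\infty)$, $\Phi\le\lambda\rho/f$ and
\[
w(k)=\sup_{z\ge k}\int_k^z\Phi
\]
is finite. Also $w\ge0$ and $w(k)\to0$.

The function $S(k)=w(k)+\int_K^k\Phi=\sup_{z\ge k}\int_K^z\Phi$ satisfies
\[
0\le S(k)-S(k')\le\int_k^{k'}\max\{-\Phi,0\}\qquad(k<k').
\]
So $w$ is locally Lipschitz and $\Phi\le-w'\le\max\{\Phi,0\}$ a.e. Let $U=(2\lambda+w)\psi$. Almost everywhere on $[K,\infty)$, we get $U'\ge2\lambda\psi'-\lambda\rho\psi/f=\lambda\psi'$. Hence, by (\ref{MON}),
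\[
H(k,U')\le r+fU'=\rho U+\psi f(\Phi+w')\le\rho U.
\]
Extend $U$ continuously to $(0,K)$ with slope $1$. Since $H(\cdot,1)$ is bounded above there, $U$ plus a large constant satisfies the hypothesis of Proposition \ref{P1} i). Thus $\bar V$ is finite and $\limsup_{k\to\infty}\bar V/\psi\le2\lambda$. As $\lambda$ is arbitrary and $\bar V$ is increasing, $\bar V\in\mathscr V$.
\end{proof}

\subsection{Sufficiency of the HJB Equation and Construction of the Optimal Path}
We first shift upper functions away from the boundary, a familiar device in state-constrained problems. Fix $\hat k$ with $f(\hat k)>0$. For $U\in\mathscr U$ and $\eps\in(0,1)$, let
\begin{equation}\label{SHIFT}
U^\eps(k)=\frac{U(k^\eps)-\eps L(\hat k,0)/\rho}{1-\eps},\qquad k^\eps=(1-\eps)k+\eps\hat k.
\end{equation}
Then $\partial U^\eps(k)=\partial U(k^\eps)$, and concavity of $L$ gives $H(k^\eps,q)\ge(1-\eps)H(k,q)+\eps L(\hat k,0)$. Hence $U^\eps\in\mathscr U$. Moreover, $U^\eps$ has bounded slope, and $U^\eps\to U$ pointwise as $\eps\to0$.

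\begin{prop}\label{P4}
Let $V\in\mathscr V$ be a solution and $U\in\mathscr U$. If $V'(0+)=\infty$ or $V(0+)\le U(0+)$, then $V\le U$.
\end{prop}

\begin{proof}
Let $\tilde U=U^\eps$ if $V'(0+)=\infty$, and $\tilde U=U$ otherwise. For $\eta>0$, put $Z=V-\tilde U-\eta\Psi$. By Lemma \ref{L2}, $Z\to-\infty$ at infinity. In the first case $Z$ is increasing near $0$. In the second, $V(0+)$ is finite and $Z(0+)\le0$. So if $Z$ is positive somewhere, it has a positive maximum at some $y>0$.

Take $q\in\partial\tilde U(y)$ and let $p=q+\eta\Psi'(y)$. Maximality gives $V(k)\le V(y)+p(k-y)+o(|k-y|)$, so $p\in\partial V(y)$ by concavity. By (\ref{MON}),
\[
\rho V(y)=H(y,p)\le H(y,q)+\eta\Psi'(y)f(y)\le\rho\tilde U(y)+\rho\eta\Psi(y).
\]
This contradicts $Z(y)>0$. Hence $Z\le0$, and we let $\eta\to0$ and then $\eps\to0$.
\end{proof}

The next proposition identifies the boundary values that concavity allows.

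\begin{prop}\label{P5}
Let $V$ be an increasing solution with $p=V'(0+)<\infty$ and $\rho V(0+)>u(0,0)$. Then $p\in P$ and $\rho V(0+)=h(p)$.
\end{prop}

\begin{proof}
We have $p>0$ because $V$ is increasing. If $p=p_0$, then $V$ is affine and $G(\cdot,p)\equiv\rho V(0+)$, which proves the claim.

Let $p>p_0$. By Lemma \ref{L1} ii), $\rho V(0+)=h(p)=L(0,v)+pv$ for some $v\le0$. Since $L(0,0)=u(0,0)$, we have $v<0$. For $y>0$, $z\le0$ and $q\in\partial V(y)$, the inequality $q\le p$ gives
\[
L(y,z)+pz\le L(y,z)+qz\le\rho V(y)\le\rho V(0+)+\rho py.
\]
Thus the concave function $\Lambda(y,z)=L(y,z)+pz-\rho py$ is at most $\Lambda(0,v)$ on $\{y>0,\ z\le0\}$. Because $v<0$, the segment from $(0,v)$ to any $(y,z)$ with $y>0$ initially runs in this set. By concavity, $\Lambda(y,z)\le\Lambda(0,v)$ for all $y>0$ and all $z$. So $G(y,p)\le G(0+,p)$ for all $y>0$, and the concave function $G(\cdot,p)$ is nonincreasing.
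\end{proof}

We can now prove the main result.

\begin{thm}\label{T2}
If (C1) or (C2) fails, the HJB equation has no solution in $\mathscr V$. If both hold, its solutions in $\mathscr V$ are exactly $\bar V$ and the functions $V_p$, $p\in P$. These functions are distinct, and $V_p'(0+)=p$.

In particular, $\bar V$ is the unique solution in $\mathscr V$ if and only if (C1), (C2) and (C3) hold.
\end{thm}

\begin{proof}
Suppose that $V\in\mathscr V$ is a solution. Then $\bar V\le V$, so $\bar V\in\mathscr V$ by Proposition \ref{P3} and Lemma \ref{L2}. By Theorem \ref{T1}, (C1) and (C2) hold.

Now assume (C1) and (C2). Then $\bar V$ is a solution in $\mathscr V$. Let $p\in P$. By Proposition \ref{P3}, $V_p$ is an increasing solution. The shifted function $\bar V^\eps$ is bounded below, so $V_p\le\bar V^\eps+M$ for a large constant $M$. Since $\bar V(k^\eps)\le\bar V(k)$ for $k\ge\hat k$, we have $\bar V^\eps=o(\Psi)$. Hence $V_p\in\mathscr V$. By (\ref{VP}) and Proposition \ref{P5}, $h(V_p'(0+))=h(p)$. Lemma \ref{L1} iii) then gives $V_p'(0+)=p$. By (\ref{NAT}), $V_p\ne\bar V$.

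Finally, let $V\in\mathscr V$ be any solution. If $V'(0+)=\infty$ or $\rho V(0+)\le u(0,0)$, then (\ref{LOW}) and Proposition \ref{P4} give $V\le\bar V$, so $V=\bar V$. Otherwise Proposition \ref{P5} gives $p=V'(0+)\in P$ and $V(0+)=V_p(0+)$. Applying Proposition \ref{P4} in both directions, we get $V=V_p$.
\end{proof}

We next remove the growth condition from the class of candidates.

\begin{thm}\label{T3}
$\bar V$ is the unique increasing concave solution if and only if (C1) and (C3) hold and $\gamma<\rho$. If $\gamma\ge\rho$ and $\bar V$ is finite, then for every sufficiently large $a$ there is an increasing solution with $V(1)=a$.
\end{thm}

\begin{proof}
For $\gamma<\rho$, the first claim follows from Theorem \ref{T2} and Lemma \ref{L2}. It therefore suffices to prove the second.

Fix $a\ge\bar V(1)$ and an integer $j\ge2$. Adding a positive constant preserves $\mathscr U$. So $V^{j,b}$ is defined for all $b$, and $V^{j,b}\le V^{j,b+\eps}\le V^{j,b}+\eps$. Thus $b\mapsto V^{j,b}(1)$ is continuous. It equals $\bar V(1)$ for $b\le\bar V(j)$. It tends to $\infty$ with $b$, by (\ref{VER}) along the path $k(t)=1+\rho t/2$. Choose $b$ such that $U_j=V^{j,b}$ satisfies $U_j(1)=a$.

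Let $k<j$ and $p\in\partial U_j(k)$, and let $y\in[0,k]$ be the left endpoint of $I_p$. Proposition \ref{P2} gives $H(y+,p)\ge\rho U_j(y+)$. Since $G(\cdot,p)$ is nondecreasing, $H(k,p)\ge\rho U_j(k)$. So $U_j$ satisfies (\ref{HJB}) on $(0,j)$.

The $U_j$ are concave, lie above $\bar V$, and agree at $1$. A subsequence therefore converges locally uniformly to a concave $V$ with $V(1)=a$. Given $p\in\partial V(k)$, let $y_j$ maximize $U_j(y)-py-(y-k)^2$ over a compact neighborhood of $k$. Then $y_j\to k$, and $p+2(y_j-k)\in\partial U_j(y_j)$ for large $j$. Lemma \ref{L1} ii) gives $H(k,p)=\rho V(k)$.

If $V$ is not increasing, it is eventually equal to $\bar u/\rho$, where $\bar u=\sup u$. Then $\bar u<\infty$ and $a\le\bar u/\rho$, which fails for large $a$.
\end{proof}

For smooth models, the theorems above are statements about classical solutions. The argument is that of Step 9 in the proof of Proposition 3 of \cite{H1}.

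\begin{cor}\label{Cor1}
Suppose that $u$ and $F$ are differentiable in $c$ on $\R^2_{++}$. Suppose also that $\frac{\partial u}{\partial c}(0+,k)=\infty$ if $k>0$ and $f(k)=0$. Then every solution is classical.
\end{cor}

\begin{proof}
Suppose that $\partial V(k)$ is a nondegenerate interval, and let $p$ be an interior point. Then $p>p_0$. Since $H(k,\cdot)$ is constant near $p$, a maximizing $c$ satisfies $F(k,c)=0$. So $c$ does not depend on $p$, and $c>0$ by the second hypothesis. The first-order condition $\frac{\partial u}{\partial c}+p\frac{\partial F}{\partial c}=0$ then holds for an interval of $p$. This is impossible, as $\frac{\partial F}{\partial c}<0$. Hence $V$ is differentiable, and a differentiable concave function is $C^1$.
\end{proof}

\begin{cor}\label{Cor2}
Suppose that (C2) holds, $p_0=0$, $u$ is strictly concave in $c$ on $\R^2_{++}$, and $\bar V$ is differentiable. Let $c^*(k)$ be the unique maximizer of $F(k,c)\bar V'(k)+u(c,k)$, and put $g(k)=F(k,c^*(k))$. For each $\bar k>0$ there is exactly one optimal pair, up to null sets. It is given by the unique solution to
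\begin{equation}\label{ODE}
\dot k=g(k),\quad k(0)=\bar k,\qquad c(t)=c^*(k(t)),
\end{equation}
continued by $k=c=0$ if capital reaches $0$ in finite time.
\end{cor}

\begin{proof}
By Theorem \ref{T1}, $\bar V$ is a classical solution in $\mathscr V$. The maximizer is unique and, by the proof of Lemma \ref{L1} ii), locally bounded. So $g$ is continuous.

\head{Step 1.} \emph{Every nonextendable solution to (\ref{ODE}) is optimal.}
Such a solution $k:[0,\tau)\to\R_{++}$ exists by Peano's theorem. It is monotone, because $k(t_1)=k(t_2)$ implies $\int_{t_1}^{t_2}\dot k^2=\int_{t_1}^{t_2}g(k)\dot k=0$. The HJB equation gives
\begin{equation}\label{ID}
\bar V(\bar k)=\int_0^Te^{-\rho t}u(c,k)dt+e^{-\rho T}\bar V(k(T))\qquad(T<\tau).
\end{equation}
If $\tau=\infty$, the pair is admissible by Proposition \ref{P1} iii). Since $k(T)\le k^+(T,\bar k)$, the growth condition gives $J\ge\bar V(\bar k)$.

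If $\tau<\infty$, then (\ref{AFF}) excludes blow-up, so $k(t)\downarrow0$. By (\ref{AFF}), $c$ is integrable on $[0,\tau)$. As $u$ has an affine majorant, (\ref{ID}) shows that $\bar V(0+)>-\infty$. With $p'=\bar V'(\bar k)/2$,
\[
\rho\bar V(0+)\le u(c,k)+\bar V'(k)\dot k\le H(k,p')-(\bar V'(k)-p')|\dot k|.
\]
Hence $\dot k$ and $c$ are bounded. If $\bar V'(0+)=\infty$, then $\dot k\to0$ and $c\to0$ as $t\to\tau$, and the first inequality gives $\rho\bar V(0+)\le u(0,0)$. Otherwise the same bound follows from (\ref{NAT}). So the continuation by $k=c=0$ has $J\ge\bar V(\bar k)$, by (\ref{ID}).

\head{Step 2.} \emph{The optimal pair is unique.}
The tail of an optimal pair is optimal, so (\ref{ID}) holds for it whenever $k(T)>0$. Differentiating in $T$ shows that $c=c^*(k)$ a.e. and $\dot k=g(k)$ on $\{k>0\}$. If $k$ reaches $0$, it does so monotonically, so $g\le0$ on $(0,\bar k]$. Then $k$ stays at $0$, and $c=0$ a.e. from then on.

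Suppose that two optimal capital paths $k_0,k_1$ differ. After relabeling, there are $t_0<t_1$ such that $k_0(t_0)=k_1(t_0)>0$ and $0<k_0<k_1$ on $(t_0,t_1)$. All their mixtures are optimal and so solve $\dot k=g(k)$. Thus $g$ is affine on $[k_0(t),k_1(t)]$ for each $t\in(t_0,t_1)$. These intervals overlap for nearby $t$, so the slope is a constant $s$. Then $k_1-k_0$ solves $\dot x=sx$ with $x(t_0)=0$, a contradiction.
\end{proof}

\subsection{Several Capital Goods}
Now let $L:\R^n_+\times\R^n\to\R\cup\{-\infty\}$ be given, and extend it by $-\infty$ outside this set. We maximize $\int_0^\infty e^{-\rho t}L(k,\dot k)dt$ over locally absolutely continuous paths in $\R^n_+$ that start at $\bar k\gg0$ and for which the integral is defined. Put $H(k,p)=\sup_v\{L(k,v)+p\cdot v\}$. The value function, solutions and upper functions are defined on $\R^n_{++}$ as before. Assumptions 1--3 are replaced by the following.

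\head{Assumption 4.} $\rho>0$. $L$ is upper semicontinuous, concave, and nonincreasing in $v$, and $H(k,p)\in\R$ for $k,p\gg0$. There are points $\hat k\gg0$ arbitrarily near $0$ with $L(\hat k,0)>-\infty$. There are $\pi\gg0$ and $\kappa>0$ such that $\pi\cdot v\le\kappa(1+\pi\cdot k)$ on $\operatorname{dom}L=\{L>-\infty\}$.

\medskip
Let $\Psi(k)=(1+\pi\cdot k)^{\rho/\kappa}$. Let $\mathscr V_n$ consist of the concave functions $V:\R^n_{++}\to\R$ that are increasing in each variable and satisfy $\max\{V,0\}=o(\Psi)$ at infinity. For $x\in\R^n_+$, write $I(x)=\{i\mid x_i=0\}$.

\head{(C3$_n$)} There are no $x,v,r,q$ such that $I(x)\ne\emptyset$, $v_i<0$ for all $i\in I(x)$, and
\[
(r,-q)\in\partial L(x,v),\qquad r\cdot v=\rho q\cdot v,\qquad L(x,v)+q\cdot v>L(x,0).
\]

This holds under the \textbf{Inada condition} that $\partial L(x,v)=\emptyset$ whenever $I(x)\ne\emptyset$. In the one-sector model with $p_0=0$, it is equivalent to (C3). Indeed, the first two relations then say that $(0,v)$ maximizes $L(y,z)+qz-\rho qy$, and this forces $q>0$ because $u$ has no maximum.

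\begin{thm}\label{T4}
Suppose that Assumption 4 and (C3$_n$) hold. Then every solution in $\mathscr V_n$ equals $\bar V$. If $\bar V\in\mathscr V_n$, it is a solution, and hence the unique one in $\mathscr V_n$.
\end{thm}

\begin{proof}
We begin with two observations. First, for every compact $K\subset\R^n_{++}$ there is $v^0$ such that $K\times\{v\le v^0\}$ lies in the interior of $\operatorname{dom}L$. To see this, enclose $K$ in a polytope in $\R^n_{++}$, and take $v^0$ below a feasible velocity at each vertex. Second, for $p\gg0$, unit vectors $e_i$ and small $\eps>0$,
\[
L(k,v)+p\cdot v\le\max_{i,\pm}H(k,p\pm\eps e_i)-\eps\max_i|v_i|,
\]
and each $H(\cdot,p\pm\eps e_i)$ has an affine majorant on $\R^n_+$. So $L(k,v)+p\cdot v\to-\infty$ as $|v|\to\infty$, locally uniformly on $\R^n_+\times\R^n_{++}$. Hence $H$ is upper semicontinuous on this set.

\head{Step 1.} \emph{$\bar V$ lies below every upper function, and is one if it is finite.}
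A safe path runs quickly along a segment to some $\hat k\ll\bar k$ as in Assumption 4, and stays there. So $\bar V>-\infty$. Convex combinations of paths show that $\bar V$ is concave.

An upper function $U$ is nondecreasing, since $H(k,p)=\infty$ if $k\gg0$ and some $p_i<0$. Along an interior path, $\frac d{dt}U(k(t))=p\cdot\dot k(t)$ for a.e. $t$ and every $p\in\partial U(k(t))$, because $s\mapsto U(k(s))-p\cdot k(s)$ is maximal at $t$. This gives (\ref{VER}) with $L$ in place of $u$. Mixing with a safe path, as in Proposition \ref{P1}, gives $\bar V\le U$.

If $\bar V$ is finite, the argument for Proposition \ref{P1} ii) gives $L(k,v)+p\cdot v\le\rho\bar V(k)$ when $(k,v)$ is interior to $\operatorname{dom}L$ and $p=\nabla\bar V(k)$ exists. This extends to all $p\in\partial\bar V(k)$, since that set is the closed convex hull of the limits of nearby gradients \cite[Theorem 25.6]{RO}. It then extends to all $v$ by concavity.

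\head{Step 2.} \emph{If $\bar V\in\mathscr V_n$, it is a solution.}
Suppose that $H(k,p)<\rho\bar V(k)$ with $p\in\partial\bar V(k)$. Then $p\gg0$. Let $\varphi(y)=\bar V(k)+p\cdot(y-k)+|y-k|^2$. There are $\eta,R>0$ such that $H(y,\nabla\varphi(y))\le\rho\varphi(y)-\eta$ on the ball $|y-k|\le R$, and this ball lies in $\R^n_{++}$. For an admissible path from $k$, let $\tau$ be the smaller of $1$ and the first time at which $|k(t)-k|=R$. The value of the path is at most
\[
\int_0^\tau e^{-\rho t}L\,dt+e^{-\rho\tau}\big[\varphi(k(\tau))-|k(\tau)-k|^2\big]\le\bar V(k)-e^{-\rho}\min\{\eta,R^2\}.
\]
Taking the supremum over paths gives a contradiction.

\medskip
From now on, let $V\in\mathscr V_n$ be a solution. Extend it to $\R^n_+$ by taking limits along segments from the interior. The extension is concave and upper semicontinuous \cite[Theorem 7.5]{RO}. Define
\[
\mathscr B=\{(x,p)\mid x\in\R^n_+,\ p\gg0,\ p\in\partial V(x),\ H(x,p)<\rho V(x)\}.
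\]
Steps 3--5 show that $\mathscr B$ is empty. Suppose that it is not, and choose $(x,p)\in\mathscr B$ such that $I=I(x)$ has the fewest elements. Since $V$ is a solution, $I\ne\emptyset$. Let $I'$ be the complement of $I$, and put
\[
Q=\{q\gg0\mid q_{I'}=p_{I'},\ H(x,q)<\rho V(x)\}.
\]

\head{Step 3.} \emph{$Q\subset\partial V(x)$.}
The set $Q$ is convex, and $Q\cap\partial V(x)$ is nonempty and closed in $Q$. We show that it is also open in $Q$. Let $q$ belong to it, and let $q'\in Q$. Let $y$ maximize $V(y)-q'\cdot y-\frac12|y-x|^2$ on $\R^n_+$. Then $q''=q'+y-x\in\partial V(y)$. Monotonicity of $\partial V$ gives $(q''-q)\cdot(y-x)\le0$, that is,
\[
|y-x|^2\le(q-q')\cdot(y-x).
\]
So $(y,q'')\to(x,q)$ as $q'\to q$. Also, $V(y)\ge V(x)+q''\cdot(y-x)$. By upper semicontinuity of $H$, for $q'$ near $q$ we have $(y,q'')\in\mathscr B$ and $I(y)\subset I$. Minimality gives $I(y)=I$. The right-hand side of the displayed inequality is then zero. Thus $y=x$ and $q'\in\partial V(x)$.

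\head{Step 4.} \emph{There is $v$ with $v_i<0$ for $i\in I$ such that $\omega=L(x,v)-\rho V(x)$ is finite and $V(x-tv)\le V(x)+t\omega$ for small $t>0$.}

Let $\sigma=\inf_{q\in Q}\sum_{i\in I}q_i$. By Step 3, $\sigma\ge V(x+\sum_{i\in I}e_i)-V(x)>0$. Consider the simplex
\[
\Delta=\Big\{q\ge0\ \Big|\ q_{I'}=p_{I'},\ \sum_{i\in I}q_i=\sigma\Big\},
\]
with barycenter $\bar q\gg0$. We have $H(x,\cdot)\ge\rho V(x)$ on $\Delta$. Otherwise, moving slightly toward $\bar q$ would give a point of $Q\cap\Delta$, and lowering its $I$-coordinates slightly would contradict the definition of $\sigma$. In particular, $L(x,\cdot)\not\equiv-\infty$.

The function $L(x,v)+q\cdot v$ is concave and upper semicontinuous in $v$, and affine in $q$ on the compact convex set $\Delta$. Sion's minimax theorem \cite{SI} therefore allows us to exchange $\min_q$ and $\sup_v$:
\[
\sup_v\Big\{L(x,v)+p_{I'}\cdot v_{I'}+\sigma\min_{i\in I}v_i\Big\}\ge\rho V(x).
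\]
The supremum is attained, because the expression is at most $L(x,v)+\bar q\cdot v$. Since $L$ is nonincreasing in $v$, we can choose a maximizer with $v_i=-s$ for all $i\in I$. Then
\[
L(x,v)+p_{I'}\cdot v_{I'}-s\sigma\ge\rho V(x)>L(x,v)+p_{I'}\cdot v_{I'}-s\sum_{i\in I}p_i.
\]
As $\sum_{i\in I}p_i\ge\sigma$, we get $s>0$. By Step 3, for small $t>0$,
\[
V(x-tv)-V(x)\le t\inf_{q\in Q}(-q\cdot v)=t(s\sigma-p_{I'}\cdot v_{I'})\le t\omega.
\]

\head{Step 5.} \emph{(C3$_n$) is violated.}
For small $t>0$ we have $x-tv\gg0$. Choose $q_t\in\partial V(x-tv)$. It is a supergradient at $d=-v$ of the concave function $V_t(d)=[V(x+td)-V(x)]/t$. For a small fixed $t_0$ and $t\le t_0$, we have $V_{t_0}(d)\le V_t(d)\le p\cdot d$ near $-v$. So the $q_t$ are bounded, and $q_{t_j}\to q$ along some sequence $t_j\downarrow0$.

From $V(x)\le V(x-tv)+tq_t\cdot v$ and Step 4, we get $-q_t\cdot v\le\omega$. For every $w\in\R^n$, the HJB equation at $x-tv$ now gives
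\begin{equation}\label{KEY}
\begin{aligned}
L(x-tv,v+tw)&\le\rho V(x)-q_t\cdot v+t(\rho\omega-q_t\cdot w)\\
&\le L(x,v)+t(\rho\omega-q_t\cdot w).
\end{aligned}
\end{equation}
Choose $w$ with $L(x-t_0v,v+t_0w)>-\infty$. By concavity, the left-hand side has lower limit at least $L(x,v)$ as $t\to0$. The first line of (\ref{KEY}) then gives $\omega\le-q\cdot v$. Hence $\omega=-q\cdot v$.

Difference quotients of a concave function are nonincreasing. So the second line of (\ref{KEY}), taken along $t_j$, implies
\[
L(x-tv,z)\le L(x,v)+\rho\omega t-q\cdot(z-v)
\]
for all $t>0$ and $z\in\R^n$. The inequality extends to $t=0$ by concavity. It also holds for $t<0$, where $L=-\infty$. The affine subspace $\{(x-tv,z)\}$ meets the interior of $\operatorname{dom}L$. By the Hahn-Banach theorem, the right-hand side extends to an affine majorant of $L$ on $\R^{2n}$. Its gradient $(r,-q)$ belongs to $\partial L(x,v)$, and $r\cdot v=-\rho\omega=\rho q\cdot v$. Finally,
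\[
L(x,v)+q\cdot v=\rho V(x)>H(x,p)\ge L(x,0).
\]
This contradicts (C3$_n$), so $\mathscr B=\emptyset$.

\head{Step 6.} \emph{$V=\bar V$.}
By Step 1, $\bar V\le V$ and $\bar V$ is an upper function. Define $U=\bar V^\eps$ by (\ref{SHIFT}), with $\hat k$ as in Assumption 4. Then $U$ is concave and finite on a neighborhood of $\R^n_+$, and bounded below on $\R^n_+$. Moreover, $H(x,q)\le\rho U(x)$ for all $x\in\R^n_+$ and $q\in\partial U(x)$.

For $\eta>0$, the function $V-U-\eta\Psi$ attains its maximum on $\R^n_+$ at some $x$. Take $q\in\partial U(x)$. As in Proposition \ref{P4}, $p=q+\eta\nabla\Psi(x)\in\partial V(x)$, and $p\gg0$. Since $\mathscr B=\emptyset$ and $\nabla\Psi\cdot v\le\rho\Psi$ on $\operatorname{dom}L$,
\[
\rho V(x)\le H(x,p)\le H(x,q)+\rho\eta\Psi(x)\le\rho U(x)+\rho\eta\Psi(x).
\]
So $V\le\bar V^\eps+\eta\Psi$ everywhere. Letting $\eta\to0$ and $\eps\to0$ gives $V\le\bar V$.
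\end{proof}

\section{Discussions}
\subsection{Examples of the Conditions}

\head{The RCK model.}
Let $u=u(c)$ and $F=f(k)-c$, and put $u^*(p)=\sup_c\{u(c)-pc\}$. Then
\[
G(k,p)=p(f(k)-\rho k)+u^*(p),\qquad h=u^*,\qquad p_0=\lim_{c\to\infty}u(c)/c.
\]
So (C1) holds exactly when $p_0=0$, $u^*(p_0)=\infty$, or $\gamma\ge\rho$. This explains Facts 1 and 3 of \cite{H1}, in which $u(c)=c$ and $\gamma<\rho$. If $u$ is not affine, (C3) is equivalent to $f'(0+)>\rho$. When $p_0=0$, Theorem \ref{T3} thus says that $\bar V$ is the unique increasing concave solution \emph{if and only if} $\gamma<\rho<f'(0+)$.

\head{The AK model.}
In the RCK model, let $f(k)=\gamma k$ with $\alpha=\rho/\gamma\in(0,1)$. Then $\psi(k)=k^\alpha$, and a change of variables turns (C2) into
\[
\int_0^1u^*(p)\,p^{\frac\alpha{1-\alpha}-1}dp<\infty.
\]
Suppose that $u(c)=c^\alpha(\log c)^{-\beta}$ for large $c$. Then $u^*(p)$ is of order $p^{-\alpha/(1-\alpha)}|\log p|^{-\beta/(1-\alpha)}$ near $0$. So $\bar V$ is the unique solution in $\mathscr V$ exactly when $\beta>1-\alpha$. The CRRA bound H6 fails for every $\beta$.

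\head{Utility from capital.}
Let $F=f(k)-c$ with $\gamma<\rho$. If $u=\log c+\log k$, then $p_0=0$ and $h\equiv-\infty$. Next let $u=(c^\sigma+k^\sigma)^{1/\sigma}$ be a CES function. For $\sigma<0$ we have $p_0=0$. For $0<\sigma<1$ we have $p_0=1$ and $H(\cdot,1)\equiv\infty$ on $\R_{++}$. In both CES cases, homogeneity gives $h\equiv0=u(0,0)$. So (C1) and (C3) hold in all three cases, and $\bar V$ is the unique increasing concave solution even if $f'(0+)\le\rho$. These utility functions are excluded in \cite{H1,H3}.

\head{Cobb-Douglas sectors.}
Let utility be $\sum_i\log c_i$, and let $\dot k_i=f_i(k)-c_i$, where
\[
f_i(k)=\prod_jk_j^{a_{ij}}-d_ik_i,\qquad a_{ij}>0,\quad\sum_ja_{ij}<1,\quad d_i\ge0.
\]
Assumption 4 holds with some $\kappa<\rho$ and a small $\pi$. An affine function with a large multiple of $\pi$ as gradient and a large constant term is an upper function, so $\bar V$ is finite. Every upper function lies in $\mathscr V_n$, since $H(k,p)=\infty$ unless $p\gg0$. If $(r,-q)\in\partial L(x,v)$, then $q\gg0$, and holding consumption fixed shows that $r\in\partial(q\cdot f)(x)$. This is impossible on the boundary, so the Inada condition holds. By Theorem \ref{T4}, $\bar V$ is the only concave solution.

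\subsection{Comparison with Related Literature}
H4 implies $p_0=0$, and hence (C1). Theorem 1 of \cite{H1} states that $\bar V\in\mathscr V$ under H1--H6, so these assumptions imply (C2). H7 makes $G(\cdot,p)$ increasing near $0$ for each $p>0$, and so implies (C3). Thus Theorem \ref{T2} and Corollary \ref{Cor1} contain Theorem 2 of \cite{H1}. The hypotheses of Corollary \ref{Cor2} follow from H1--H6, so both conjectures of \cite{H1} on optimal paths hold, even without H7. The uniqueness theorems of \cite{H2,H3} concern models that satisfy Assumptions 1--3, and so give sufficient conditions within the equivalences proved here. Examples of non-uniqueness already appear in \cite{H1,H2,H3}.

The subgradient form (\ref{HJB}) of the equation is central in the convex Hamilton-Jacobi theory of Rockafellar and Wolenski \cite{RW}. Goebel \cite{GO} used duality to study uniqueness of convex solutions to stationary Hamilton-Jacobi equations. The statement $\mathscr B=\emptyset$ in the proof of Theorem \ref{T4} is Soner's boundary inequality \cite{SO} for positive prices. Alvarez, Lasry and Lions \cite{ALL} derived convexity of a solution from the state-constraint boundary condition. Proposition \ref{P5} and Theorem \ref{T4} go in the opposite direction, and derive the boundary condition from concavity.

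\section{Concluding Remarks}
For the concave one-sector model, we have determined from the primitives when the value function solves the HJB equation and when it is the only increasing concave solution. We have also found all the other solutions that satisfy the growth condition.

With several capital goods, our condition is sufficient. The model of Fact \ref{F2} satisfies Assumption 4, so (C3$_n$) can be neither dropped nor replaced by the one-sector condition in each sector. We have not shown that (C3$_n$) is necessary when $n\ge2$, and we have not treated stochastic models.

\begin{thebibliography}{99}
\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997), 265--288.
\bibitem{CDL} I. Capuzzo-Dolcetta and P.-L. Lions, Hamilton-Jacobi equations with state constraints, \emph{Trans. Amer. Math. Soc.} 318 (1990), 643--683.
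\bibitem{GO} R. Goebel, Duality and uniqueness of convex solutions to stationary Hamilton-Jacobi equations, \emph{Trans. Amer. Math. Soc.} 357 (2005), 2187--2203.
\bibitem{H1} Y. Hosoya, On the basis of the Hamilton-Jacobi-Bellman equation in economic dynamics, arXiv:2102.07431.
\bibitem{H2} Y. Hosoya, On the fragility of the basis on the Hamilton-Jacobi-Bellman equation in economic dynamics, arXiv:2203.10595.
\bibitem{H3} Y. Hosoya, The Hamilton-Jacobi-Bellman equation in economic dynamics with a non-smooth fiscal policy, arXiv:2405.16643.
\bibitem{IS} H. Ishii, Perron's method for Hamilton-Jacobi equations, \emph{Duke Math. J.} 55 (1987), 369--384.
\bibitem{RO} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{RW} R. T. Rockafellar and P. R. Wolenski, Convexity and duality in Hamilton-Jacobi theory, IIASA Interim Report IR-98-057, 1998.
\bibitem{SI} M. Sion, On general minimax theorems, \emph{Pacific J. Math.} 8 (1958), 171--176.
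\bibitem{SO} H. M. Soner, Optimal control with state-space constraint I, \emph{SIAM J. Control Optim.} 24 (1986), 552--561.
\end{thebibliography}

\end{document}
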